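\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem*{thm}{Theorem}

\newcommand{\h}{\mathbb{H}}
\DeclareMathOperator{\inj}{inj}

\begin{document}

\title[A short construction of thick triangulations]{A short construction of thick triangulations of hyperbolic $n$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Breslin's theorem that complete hyperbolic $n$-manifolds have uniformly thick geodesic triangulations. The vertices are chosen one at a time, each away from the subspaces spanned by its earlier neighbors, and no analysis of slivers is needed. The construction also controls the simplices in the thin part.
\end{abstract}

\maketitle

An evenly spaced set of points in a hyperbolic manifold gives a triangulation with controlled edge lengths, but some of its simplices may be almost flat. Breslin \cite{Breslin} proved that such simplices can be avoided: for each Margulis constant $\mu$ of $\h^n$ there is a constant $L=L(n,\mu)$ such that every complete hyperbolic $n$-manifold has a \textit{$(\mu,L)$-thick} geodesic triangulation. This means that each $n$-simplex lying in the $\mu$-thick part, where the injectivity radius $\inj$ is at least $\mu/2$, is $L$-bilipschitz diffeomorphic to the standard Euclidean $n$-simplex. We give a simpler proof, which yields a slightly stronger statement.

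\begin{thm}
For each $n\ge 2$ there is a constant $K=K(n)$ such that every complete hyperbolic $n$-manifold has a geodesic triangulation $T$ with the following property. If $x$ is a point of an $n$-simplex $\sigma$ of $T$, then $\sigma$, with distances divided by $\min\{1,\inj(x)\}$, is $K$-bilipschitz diffeomorphic to the standard Euclidean $n$-simplex.

In particular, for every $\mu>0$ the triangulation $T$ is $(\mu,L)$-thick with $L=K\max\{1,2/\mu\}$.
\end{thm}

Thick triangulations were used by Breslin \cite{Breslin2} to bound the curvatures of surfaces in hyperbolic $3$-manifolds, and by Lackenby and Tsvietkova \cite{LT} to count essential surfaces. The latter authors needed angle bounds independent of $\mu$, and obtained them for finite-volume $3$-manifolds by reworking Breslin's argument. Here that independence comes for free, in all dimensions.

The proof in \cite{Breslin} follows the sliver removal method of \cite{Edels}. It shows by hyperbolic trigonometry that a nearly flat Delaunay simplex with good faces has each vertex near the circumsphere of the opposite face. It then estimates the volumes of neighborhoods of these spheres, and perturbs all the vertices once for each dimension. Boissonnat, Dyer and Ghosh \cite{BDG1,BDG2} need only one round of perturbations, but rely on a similar analysis of degenerate configurations.

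We avoid this analysis by asking for more: \textit{any} $n+1$ nearby vertices should span a well-shaped simplex, whether or not it belongs to the triangulation. A determinant is a product of successive heights, so it suffices to keep each new vertex away from a bounded number of hyperplanes. This is done by halving a ball a bounded number of times. We triangulate only once, after all vertices have been chosen. There is no induction on dimension, and neither the thin part nor infinite volume needs separate treatment.

The individual ingredients are not new. Choosing vertices in turn, so that each simplex is taken care of by its last vertex, is also the scheme of \cite{Edels,Breslin,BDG1}. Putting vertices in quantitative general position goes back to Whitney \cite[Chapter IV]{Whitney}; compare Thurston's jiggling lemma \cite{Thurston}. Packings at the scale of the injectivity radius are standard (see \cite{Kapovich}), and Lemma \ref{delaunay} is a form of the convex hull construction of the Delaunay tessellation (see \cite{DeBlois}). Related results include Saucan's fat triangulations of hyperbolic orbifolds \cite{Saucan} and, in variable curvature, the triangulations of closed manifolds in \cite{Irie,BDG2} and of manifolds of bounded geometry in \cite{Bowditch}. No result from these papers is used below.\\

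\noindent Let $M=\h^n/\Gamma$ be a complete hyperbolic $n$-manifold. Balls are open unless stated otherwise.\\

\noindent\textbf{Definition} (\textit{heights}). The \textit{span} of a nonempty subset of $\h^n$ is the smallest complete totally geodesic subspace containing it. The \textit{heights} of a sequence $v_0,\dots,v_k$ in $\h^n$ are the distances from $v_j$ to the span of $v_0,\dots,v_{j-1}$, for $1\le j\le k$.\\

The shape of a small simplex is controlled by its heights, taken in any one order of the vertices.

\begin{lemma}\label{shape}
For each $\eta>0$ there is a constant $K=K(n,\eta)$ with the following property. Let $0<s\le1$, and let $\sigma=[v_0,\dots,v_n]$ be a geodesic simplex in $\h^n$ with diameter at most $s$ and all heights at least $\eta s$. Then $\sigma$, with distances divided by $s$, is $K$-bilipschitz diffeomorphic to the standard Euclidean $n$-simplex.
\end{lemma}

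\begin{proof}
Use the Klein model with $v_0$ at the origin, so that $\sigma$ is a Euclidean simplex. On the closed ball of hyperbolic radius $1$ about the origin we have
\[
|x-y|\le d(x,y)\le \cosh^2(1)\,|x-y|\le 3|x-y|.
\]
Orthogonal projection to a linear subspace maps this ball into itself. Hence the Euclidean distance from $v_j$ to the linear span of $v_0,\dots,v_{j-1}$ is at least $\eta s/3$. The matrix $A$ with columns $v_1/s,\dots,v_n/s$ therefore has $|\det A|\ge(\eta/3)^n$, and its columns have length at most $1$. By Cramer's rule, $A^{-1}$ is bounded in terms of $n$ and $\eta$. The required map is $sA\colon[0,e_1,\dots,e_n]\to\sigma$, preceded by a fixed affine map from the standard simplex.
\end{proof}

It is easy to stay away from a bounded number of subspaces.

\begin{lemma}\label{halving}
Given at most $N$ proper totally geodesic subspaces of $\h^n$, every ball of radius $r$ contains a ball whose points are at distance at least $2^{-N-1}r$ from all of them.
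\end{lemma}

\begin{proof}
Enlarge the subspaces to hyperplanes. Any ball contains a ball of half the radius which misses a given hyperplane: move the center perpendicularly away from the hyperplane by half the radius. Repeating this gives a ball of radius $2^{-N}r$ which misses all the hyperplanes. Take the concentric ball of half that radius.
\end{proof}

\noindent\textbf{Definition} (\textit{the packing}). For $x\in M$ let $r(x)=\min\{1,\inj(x)\}/1000$. Choose a maximal family of disjoint balls of the form $B(x,r(x))$. It is finite or countable, so we list it as $B_i=B(x_i,r_i)$, $i=1,2,\dots$, where $r_i=r(x_i)$. Let $U_i=B(x_i,10r_i)$. The preimage of $U_i$ in $\h^n$ is a disjoint union of balls, the \textit{lifts} of $U_i$, each of which projects isometrically onto $U_i$.\\

The function $\min\{1,\inj\}$ is $1$-Lipschitz, so $r$ is $\frac1{1000}$-Lipschitz. Thus
\begin{equation}\label{slow}
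d(x,y)\le 10\bigl(r(x)+r(y)\bigr)\quad\Longrightarrow\quad \frac{1}{1.1}\le\frac{r(x)}{r(y)}\le 1.1 .
\end{equation}

We will place one vertex in each $B_i$. The next lemma holds however this is done.

\begin{lemma}\label{packing}
Let $\mathcal S$ consist of one point $p_i$ from each $B_i$.
\begin{enumerate}
\item[(a)] Each $U_i$ meets at most $m:=30^n$ of the balls $B_j$.
\item[(b)] The set $\mathcal S$ is locally finite, and $d(z,\mathcal S)\le4r(z)$ for all $z\in M$.
\item[(c)] If $p_i$ is a nearest point of $\mathcal S$ to $z$, then the closed ball of radius $d(z,\mathcal S)$ about $z$ lies in $U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{slow}, the balls $B_j$ which meet $U_i$ have radii at least $r_i/1.1$ and lie in $B(x_i,13r_i)$. A hyperbolic ball of radius $t\le1$ has volume between those of the Euclidean balls of radii $t$ and $2t$. Since the $B_j$ are disjoint, there are at most $(2\cdot13\cdot1.1)^n\le m$ of them.

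(b) By maximality, $B(z,r(z))$ meets some $B_j$. By \eqref{slow}, $z\in U_j$ and $d(z,p_j)\le r(z)+2r_j\le4r(z)$. In particular the $U_j$ cover $M$, so $\mathcal S$ is locally finite by (a).

(c) We have $d(z,x_i)\le4r(z)+r_i$, so $r(z)\le1.1r_i$ by \eqref{slow}. Every point of the closed ball is then within $8r(z)+r_i<10r_i$ of $x_i$.
\end{proof}

\noindent\textbf{Definition} (\textit{Delaunay cells}). Let $P\subset\h^n$ be a locally finite set such that $d(\cdot,P)$ is bounded. For $z\in\h^n$, let $P_z$ be the finite set of points of $P$ nearest to $z$. Its convex hull $D_z$ is a \textit{Delaunay cell} of $P$.\\

The following fact is classical. We include a proof for completeness.

\begin{lemma}\label{delaunay}
The Delaunay cells cover $\h^n$, and $D_z\cap D_w$ is the convex hull of $P_z\cap P_w$ for all $z,w\in\h^n$.
\end{lemma}

\begin{proof}
Use the hyperboloid model, with the sign of the Lorentz form chosen so that $\langle x,y\rangle=\cosh d(x,y)$. Then $D_z$ consists of the points of $\h^n$ which are nonnegative linear combinations of $P_z$. The linear function
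\[
f_z=\frac{\langle z,\cdot\,\rangle}{\cosh d(z,P)}
\]
equals $1$ on $P_z$ and exceeds $1$ on the rest of $P$. So $f_z-f_w$ is negative on $P_z\setminus P_w$, zero on $P_z\cap P_w$, and positive on $P_w\setminus P_z$. This gives the second assertion.

Now fix $x\in\h^n$. The continuous function $z\mapsto f_z(x)$ tends to infinity with $d(z,x)$, so it attains its minimum at some $z$. Suppose that $x\notin D_z$. A separating hyperplane gives a vector $u$ with $\langle u,x\rangle<0<\langle u,p\rangle$ for all $p\in P_z$. For small $t>0$, a positive multiple $w$ of $z+tu$ lies in $\h^n$, and $P_w\subset P_z$ by local finiteness. Taking $p\in P_w$, we obtain the contradiction
\[
f_w(x)=\frac{\langle z+tu,x\rangle}{\langle z+tu,p\rangle}<\frac{\langle z,x\rangle}{\langle z,p\rangle}=f_z(x).\qedhere
\]
\end{proof}

\noindent\textit{Proof of Theorem.} Let $N=m^n$ and $\delta=2^{-N-1}$. We choose the points $p_i\in B_i$ in order. At step $i$, identify $U_i$ with any one of its lifts, and let $Q_i=\{p_1,\dots,p_{i-1}\}\cap U_i$. Choose $p_i\in B_i$ so that
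\begin{enumerate}
\item[(i)] $p_i$ is at distance at least $\delta r_i$ from the span of each nonempty set of at most $n$ points of $Q_i$;
\item[(ii)] $p_i$ lies on no sphere through $n+1$ points of $Q_i$ which span $\h^n$.
\end{enumerate}
This is possible. By Lemma \ref{packing}(a) there are at most $N$ subspaces in (i), so by Lemma \ref{halving} condition (i) holds throughout some ball in $B_i$. Condition (ii) excludes only finitely many spheres, because the intersection of two distinct spheres lies in a hyperplane.

Let $P\subset\h^n$ be the preimage of $\mathcal S=\{p_1,p_2,\dots\}$. By Lemma \ref{packing}(b), $P$ is locally finite and $d(\cdot,P)$ is bounded. For $v\in P$ lying over $p_i$, write $i(v)=i$, and let $U(v)$ be the lift of $U_i$ containing $v$. If $v\in P_z$, then the closed ball of radius $d(z,v)$ about $z$ projects into $U_{i(v)}$ by Lemma \ref{packing}(c). This ball is connected and contains $D_z$, so
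\begin{equation}\label{star}
D_z\subset U(v)\qquad\text{for every }v\in P_z .
\end{equation}

In particular, distinct points of $P_z$ have distinct indices. List them as $v_0,\dots,v_k$ in order of increasing index. By \eqref{star}, the points $v_0,\dots,v_{j-1}$ lie in $U(v_j)$, where they represent points of $Q_{i(v_j)}$. So (i) gives
\begin{equation}\label{height}
d\bigl(v_j,\operatorname{span}(v_0,\dots,v_{j-1})\bigr)\ge\delta r_{i(v_j)}\qquad(1\le j\le\min\{k,n\}).
\end{equation}
If $k>n$, then $v_0,\dots,v_n$ span $\h^n$ and $v_{n+1}$ lies on the sphere about $z$ through them, contrary to (ii). Hence $k\le n$, and $D_z$ is a nondegenerate simplex with vertex set $P_z$.

By Lemma \ref{delaunay}, these simplices and their faces form a $\Gamma$-invariant geodesic triangulation of $\h^n$. It is locally finite, since $P$ is locally finite and the simplices have bounded diameter. Any two simplices which meet share a vertex $v$, so by \eqref{star} their union lies in $U(v)$ and embeds isometrically in $M$. The triangulation therefore descends to a simplicial geodesic triangulation $T$ of $M$.

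Finally, let $\sigma$ be an $n$-simplex of $T$, the image of $D_z=[v_0,\dots,v_n]$. Let $x\in\sigma$, and put $s=\min\{1,\inj(x)\}=1000\,r(x)$. Since $\sigma\subset U_{i(v_j)}$, it follows from \eqref{slow} that each $r_{i(v_j)}$ is within a factor $1.1$ of $r(x)$. So $D_z$ has diameter at most $22\,r(x)\le s$, and by \eqref{height} its heights are at least $\delta s/1100$. Lemma \ref{shape} gives the first assertion of the theorem with $K=K(n,\delta/1100)$, which depends only on $n$.

Without rescaling, $\sigma$ is then $(K/s)$-bilipschitz diffeomorphic to the standard simplex. If $\sigma$ lies in the $\mu$-thick part, or merely meets it, we can choose $x$ so that $s\ge\min\{1,\mu/2\}$. This gives the second assertion. \hfill$\Box$

\begin{thebibliography}{BDG18}

\bibitem[BDG14]{BDG1}
J.-D. Boissonnat, R. Dyer, and A. Ghosh, \emph{Delaunay stability via perturbations}, Internat. J. Comput. Geom. Appl. \textbf{24} (2014); arXiv:1310.7696.

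\bibitem[BDG18]{BDG2}
J.-D. Boissonnat, R. Dyer, and A. Ghosh, \emph{Delaunay triangulation of manifolds}, Found. Comput. Math. \textbf{18} (2018); arXiv:1311.0117.

\bibitem[Bow]{Bowditch}
B. H. Bowditch, \emph{Bilipschitz triangulations of riemannian manifolds}, preprint, University of Warwick.

\bibitem[Bre09]{Breslin}
W. Breslin, \emph{Thick triangulations of hyperbolic $n$-manifolds}, Pacific J. Math. \textbf{241} (2009), 215--225; arXiv:0711.0191.

\bibitem[Bre10]{Breslin2}
W. Breslin, \emph{Curvature bounds for surfaces in hyperbolic $3$-manifolds}, Canad. J. Math. \textbf{62} (2010).

\bibitem[DeB18]{DeBlois}
J. DeBlois, \emph{The Delaunay tessellation in hyperbolic space}, Math. Proc. Cambridge Philos. Soc. \textbf{164} (2018); arXiv:1308.4899.

\bibitem[E+00]{Edels}
H. Edelsbrunner, X.-Y. Li, G. Miller, A. Stathopoulos, D. Talmor, S.-H. Teng, A. \"Ung\"or, and N. Walkington, \emph{Smoothing and cleaning up slivers}, Proc. 32nd ACM Symposium on Theory of Computing, 2000.

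\bibitem[Iri14]{Irie}
K. Irie, \emph{Displacement energy of unit disk cotangent bundles}, Math. Z. \textbf{276} (2014); arXiv:1106.2199.

\bibitem[Kap09]{Kapovich}
M. Kapovich, \emph{Homological dimension and critical exponent of Kleinian groups}, Geom. Funct. Anal. \textbf{18} (2009); arXiv:math/0701797.

\bibitem[LT26]{LT}
M. Lackenby and A. Tsvietkova, \emph{Polynomially many surfaces of fixed Euler characteristic in a hyperbolic $3$-manifold}, arXiv:2603.03716.

\bibitem[Sau06]{Saucan}
E. Saucan, \emph{The existence of quasimeromorphic mappings}, Ann. Acad. Sci. Fenn. Math. \textbf{31} (2006).

\bibitem[Thu74]{Thurston}
W. Thurston, \emph{The theory of foliations of codimension greater than one}, Comment. Math. Helv. \textbf{49} (1974), 214--231.

\bibitem[Whi57]{Whitney}
H. Whitney, \emph{Geometric integration theory}, Princeton University Press, 1957.

\end{thebibliography}

\end{document}
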